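# The Gaussian MAC with degraded message sets, and the AWGN channel, to within o(1) nats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scarlett and Tan determined the optimal log code sizes for the Gaussian multiple-access channel with degraded message sets up to $O(\log n)$. We determine them up to $o(1)$, along the curved and vertical parts of the capacity boundary, except at the two endpoints of the curve. A special case is the exact constant term for the single-user AWGN channel. Random spherical coding is optimal to this precision. The converse rests on a new covering inequality: exponentially many comparable spherical caps of total measure $t$ cover at most a fraction $1-e^{-t}+o(1)$ of a high-dimensional sphere.

## 1. Introduction

The channel is
$$Y=x_1(m_1,m_2)+x_2(m_2)+Z,\qquad Z\sim N(0,I_n),$$
with independent uniform messages $m_j\in[M_j]$. Every codeword satisfies $\|x_j\|^2\le nS_j$. Let $\varepsilon^*(n,M_1,M_2)$ be the least average probability of decoding the message pair incorrectly.

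We fix $S_1,S_2>0$ and $\varepsilon\in(0,1)$. Logarithms are natural, $\gamma$ is Euler's constant, and $\phi,\Phi$ are the standard normal density and distribution function. Put
$$N_1=M_1,\quad N_2=M_1M_2,\quad \mathsf C(P)=\tfrac12\log(1+P),\quad \mathsf V(P)=\frac{P(P+2)}{2(1+P)^2}.$$

### Previous results

**This channel.** Scarlett and Tan [1, Theorem 3] found the second-order region. Their global bounds [1, Theorem 2] locate $(\log N_1,\log N_2)$ to within $O(\log n)$ away from full correlation. I know of no sharper result for this channel.

**Related channels.** For the ordinary Gaussian MAC, Yavas, Kostina and Effros [2] proved achievability with third-order term $\frac12\log n+O(1)$. Tan [3] recently found exact second-order regions for that channel and for the Gaussian broadcast channel.

**One user.** For the AWGN channel, Polyanskiy, Poor and Verdú [4] and Tan and Tomamichel [5] proved
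$$\log M^*=n\mathsf C+\sqrt{n\mathsf V}\,\Phi^{-1}(\varepsilon)+\tfrac12\log n+O(1).$$
Shannon's random-coding and cone-packing bounds [6] leave a constant gap, as do Moulin's bounds for memoryless channels [7]. Zlatanov [8] showed that the high-SNR gap between Shannon's bounds tends to $\gamma$ nats, and noted that this is not a proven coding loss. The multiuser sphere-packing bounds of [9] use a fourth-order single-user approximation attributed there to Bao, Xu, You and Poor, which I know only through [9].

**Covering.** Hoehner and Kur [10] showed that $N\to\infty$ caps of measure $1/N$ cover at most $1-1/e+o(1)$ of $S^{d-1}$, provided the caps come in antipodal pairs and $\log N=o(\sqrt d)$. They left the removal of either hypothesis open.

### What is new

We obtain the exact logarithmic and constant terms for the channel of [1], with a converse for arbitrary codes. We also prove a single-user converse that matches random coding to $o(1)$ nats, and the covering bound for $\log N\asymp d$ without symmetry. To my knowledge all three are new. We do not treat the endpoints of the curved boundary or the maximal-error criterion.

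## 2. Results

For $\rho\in(0,1)$ define
$$P_0=(\sqrt{S_2}+\rho\sqrt{S_1})^2,\quad P_1=S_1(1-\rho^2),\quad P_2=P_0+P_1,\quad I_i=\mathsf C(P_i),$$
$$\kappa=\rho\sqrt{S_1/S_2},\qquad \lambda=-\frac{I_2'}{I_1'}=\frac{1+P_1}{\kappa(1+P_2)},$$
where primes on $I_i$ denote derivatives in $\rho$. Let $\xi=(\xi_0,\xi_1,\xi_2)$ be standard Gaussian, and set
$$J_1=\frac{\sqrt{P_1}\,\xi_1-P_1\xi_0/\sqrt2}{1+P_1},\qquad 
J_2=\frac{\sqrt{P_1}\,\xi_1+\sqrt{P_0}\,\xi_2-P_2\xi_0/\sqrt2}{1+P_2}.$$
The covariance of $J$ is the nonsingular dispersion matrix of [1]. Put
$$\Psi_\rho(z)=\Pr[J_1>-z_1,\ J_2>-z_2].$$

Let $z=z(\rho)$ minimize $\lambda z_1+z_2$ on $\{\Psi_\rho\ge1-\varepsilon\}$. This set is closed, convex and bounded below in each coordinate, so a minimizer exists. It is unique: otherwise the analytic function $\Psi_\rho$ would equal $1-\varepsilon$ on a segment of slope $-\lambda$, hence on a whole line along which it tends to zero. Uniqueness and compactness show that $z(\rho)$ is continuous. Put $\psi_i=\partial_i\Psi_\rho(z)>0$, so that $\psi_1=\lambda\psi_2$.

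Next let
$$T_i=\sqrt2J_i+\xi_0,\qquad B_1=\big(T_1,\ \xi_2/\sqrt{1+P_1}\big)\in\mathbb R^2,\qquad B_2=T_2\in\mathbb R.$$
Let $g_1,g_2$ be the standard Gaussian densities on $\mathbb R^2$ and $\mathbb R$. Writing $p_{B_i,J_i}$ for a joint density, define
$$f_i(b)=p_{B_i,J_i}(b,-z_i)\,\Pr[J_{3-i}>-z_{3-i}\mid B_i=b,\ J_i=-z_i].$$
Thus $\int f_i=\psi_i$. Finally, define
$$H(\xi)=\frac{\xi_0}{\sqrt2}\Big(\tfrac23\xi_0^2+\xi_1^2+\xi_2^2-4\Big),\qquad K_0=\mathbb E[H(\xi);\ J_1>-z_1,\ J_2>-z_2],$$
$$K=K_0-\gamma(\psi_1+\psi_2)-\sum_{i=1}^2\int f_i\log\frac{f_i}{g_i}.\tag{1}$$

**Theorem 1 (curved boundary).** Suppose $\rho_n\to\rho\in(0,1)$ and, for constants $k_1,k_2$,
$$\log N_i=nI_i(\rho_n)-\sqrt n\,z_i(\rho_n)+\tfrac12\log n+k_i+o(1),\qquad i=1,2.$$
Then, with $\psi_i$ and $K$ evaluated at $\rho$,
$$\varepsilon^*(n,M_1,M_2)=\varepsilon+\frac{\psi_1k_1+\psi_2k_2-K}{\sqrt n}+o(n^{-1/2}).$$

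**Corollary 2 (local form).** Fix $\rho\in(0,1)$ and let $\log M_1=nI_1+\sqrt nL_1+o(1)$. Let $M_2^*$ be the largest $M_2$ with $\varepsilon^*\le\varepsilon$. Put $\beta=(L_1+z_1)/I_1'$, and let $\dot\Psi=\partial_\rho\Psi_\rho(z)$ with $z$ held fixed. Then
$$\begin{aligned}\lambda\log M_1+\log(M_1M_2^*)={}&n(\lambda I_1+I_2)-\sqrt n(\lambda z_1+z_2)+\frac{1+\lambda}{2}\log n\\&+\frac{K+\beta\dot\Psi}{\psi_2}+\frac{\beta^2}{2}(\lambda I_1''+I_2'')+o(1).\end{aligned}$$

The first two terms give the half-plane of [1, Theorem 3(ii)].

**Theorem 3 (one user, and the vertical boundary).** Let $q=\Phi^{-1}(1-\varepsilon)$. The largest size of an AWGN code with per-codeword power $P>0$ and average error at most $\varepsilon$ satisfies
$$\log M^*=n\mathsf C(P)-q\sqrt{n\mathsf V(P)}+\tfrac12\log n+c(P,\varepsilon)+o(1),$$
where
$$c(P,\varepsilon)=\frac12\log\frac{2\pi P}{(1+P)^2}-\gamma+\frac{P(5P+9)}{6(P+1)(P+2)}+\frac{P^3+4P^2+6P+6}{6(P+1)^2(P+2)}\,q^2 .$$
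With $P=S_1$, the same expansion gives the largest $\log M_1$ for the MAC whenever $\limsup\frac1n\log M_2<\mathsf C(S_2/(1+S_1))$.

Let $\sigma$ be the uniform probability measure on $S^{d-1}$.

**Theorem 4 (covering).** Fix $0<h_-<h_+<1$. There is a sequence $\eta_d\to0$ with the following property. For any finite family of unit vectors $v_m,w_m$, heights $h_m\in[h_-,h_+]$ and real numbers $a_m$, put
$$C_m=\{u:\langle v_m,u\rangle>h_m\},\qquad D_m(s)=\{u:\langle w_m,u\rangle<a_m+s\,d^{-2/3}\}.$$
Then
$$\sigma\Big(\bigcup_m \big(C_m\cap D_m(0)\big)\Big)\le1-\exp\Big(-\sum_m\sigma\big(C_m\cap D_m(2)\big)\Big)+\eta_d\Big(1+\sum_m\sigma(C_m)\Big).$$

Taking $a_m=2$ shows that, when $\log N\asymp d$, any $N$ caps of measure $1/N$ cover at most $1-1/e+o(1)$ of the sphere. Independent random caps attain this value.

Below, $C$ and $c$ denote positive constants that may change from line to line.

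## 3. The covering inequality

We start with an approximate one-sided form of Šidák's inequality [11]. Barycenters appear in non-symmetric correlation inequalities in [12], and truncated exponential tilts appear in Mulgund's comparison of Gaussian maxima [13]. We use only Prékopa's theorem, that marginals of log-concave functions are log-concave.

**Lemma 5.** For every $\eta\in(0,1)$ there is $\delta>0$ with the following property. If $G$ is standard Gaussian in any finite dimension, and finitely many half-spaces $H_m$ satisfy $p_m:=\Pr[G\in H_m]\le\delta$, then
$$\Pr\Big[G\in\bigcup H_m\Big]\le1-e^{-\sum p_m}+2\eta.$$

*Proof.* Discarding nested half-spaces, assume that their unit normals $v_m$ are distinct. Put $t=\sum p_m$. For $s\in(0,1]$ define $u_m=u_m(s)$ by $1-\Phi(u_m)=sp_m$. All the $u_m$ are large when $\delta$ is small. Let
$$\Pi_s=\{x:\langle v_m,x\rangle\le u_m\text{ for all }m\},\qquad F(s)=\Pr[G\in\Pi_s].$$
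Then $F$ is decreasing and $F(0+)=1$.

Fix $s$ with $F(s)\ge\eta$, and define
$$g_m(x)=\frac{\Pr[G\in\Pi_s\mid\langle v_m,G\rangle=x]}{F(s)},\qquad w_m=g_m(u_m).$$
The function $g_m$ is log-concave and vanishes for $x>u_m$. The derivative of the Gaussian measure of the polyhedron in its $m$th threshold is $\phi(u_m)w_mF(s)$. It is continuous in the thresholds, since these are positive and the normals are distinct. Differentiating in $s$, and then under translations of the polyhedron, gives
$$-\frac{F'(s)}{F(s)}=\sum p_mw_m,\qquad \bar x:=\mathbb E[G\mid G\in\Pi_s]=-\sum\phi(u_m)w_mv_m.\tag{2}$$
Put $\beta_m=\langle\bar x,v_m\rangle$, so that $|\beta_m|\le1/\eta$. Put $r_m=\phi(u_m)/(1-\Phi(u_m))\in[u_m,u_m+1/u_m]$. By (2),
$$s\sum p_mw_mr_m\beta_m=-\|\bar x\|^2\le0.\tag{3}$$

We now bound $w_m$, dropping the index. The density $g\phi$ on $(-\infty,u]$ has mean $\beta$. Let
$$h(x)=e^{ax-a^2/2}/\Phi(u-a).$$
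The density $h\phi$ on the same half-line has mean $a-\phi(u-a)/\Phi(u-a)$. For $u$ large in terms of $\eta$, some $a\in[\beta,\beta+u^{-2}]$ makes this mean equal to $\beta$.

We claim $g(u)\le h(u)$. Otherwise, by concavity of $\log(g/h)$, the set $\{g>h\}$ is a nondegenerate interval ending at $u$. Its left endpoint $x_0$ is finite because the masses agree. Then $\int_{-\infty}^u(x-x_0)(g-h)\phi>0$, although both masses and means agree. This proves the claim.

Consequently
$$\log w_m\le u_m\beta_m+\frac1{u_m}-\log\Phi(u_m-1-1/\eta)\le r_m\beta_m+\theta,$$
where $\theta=\theta(\delta,\eta)\downarrow0$ as $\delta\to0$. By (3), $\sum p_mw_m\log(w_me^{-\theta})\le0$. Since $w\log(we^{-\theta})\ge w-e^\theta$, we get $\sum p_mw_m\le e^\theta t$.

Thus $-(\log F)'\le e^\theta t$ as long as $F\ge\eta$. Either $F(1)\ge\exp(-e^\theta t)$, or $F$ reaches $\eta$ and $\exp(-e^\theta t)\le\eta$. In both cases
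$$F(1)\ge\exp(-e^\theta t)-\eta\ge e^{-t}-\theta-\eta.$$
Choose $\delta$ so that $\theta\le\eta$. ∎

To pass to the sphere, we perturb a uniform point by a short Gaussian step. The idea that invariance under such a step forces Poisson behavior comes from Liggett [14] and Biskup and Louidor [15].

Let $\sigma_d(h)$ be the measure of a cap of height $h$. One coordinate of a uniform point has density $c_d(1-h^2)^{(d-3)/2}$, with $c_d\asymp\sqrt d$. It follows that
$$\sigma_d(h)\asymp d^{-1/2}(1-h^2)^{d/2}\ \text{ on compact subsets of }(0,1),\qquad -\frac{\sigma_d'}{\sigma_d}\le Cd\ \text{ on }[0,h_+].\tag{4}$$

*Proof of Theorem 4.* All estimates are uniform in $m$ and in the family. Let $U$ be uniform on the sphere and, given $U$, let $G$ be standard Gaussian in $U^\perp$. Put
$$\tau=d^{-7/8},\qquad r=(1+\tau^2\|G\|^2)^{1/2},\qquad U'=(U+\tau G)/r.$$
By orthogonal invariance, $U'$ is uniform and independent of $r$, and the pair $(U,U')$ is exchangeable.

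*Step 1: replace caps by half-spaces.* Let $r_0=(1+\tau^2(d-d^{2/3}))^{1/2}$, and consider the events
$$\mathcal C_m=\{U'\in C_m\},\qquad \mathcal H_m=\{\langle v_m,U+\tau G\rangle>h_mr_0\}=\{\langle v_m,U'\rangle>h_mr_0/r\}.$$
Independence and (4) give
$$\Pr[\mathcal C_m\triangle\mathcal H_m]\le\sigma(C_m)\Big(\Pr[r<r_0]+\mathbb E\,e^{Cd(r-r_0)_+}-1\Big)=o(\sigma(C_m)).\tag{5}$$
The last step uses $\|G\|^2\sim\chi^2_{d-1}$ and $d(r-r_0)_+\le d^{-3/4}(\|G\|^2-d+d^{2/3})_+$.

*Step 2: reverse the step.* Condition on $\mathcal C_m$. By (4), $\langle v_m,U'\rangle=h_m+O_P(1/d)$. By exchangeability, $U$ is obtained from $U'$ by a step of the same kind. Hence, for each fixed unit vector $w$,
$$\langle w,U\rangle=\Big(1-\big(\tfrac12+o_P(1)\big)d^{-3/4}\Big)\langle w,U'\rangle+O_P(d^{-7/8}).$$
So, with conditional probability $1-o(1)$,
$$|\langle w_m,U-U'\rangle|<d^{-2/3},\qquad \langle v_m,U\rangle\le h_m-\tfrac14h_-d^{-3/4}.\tag{6}$$

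*Step 3: apply Lemma 5.* Let $\mathcal E_m$ be the event that $\mathcal H_m$ occurs, $U\in D_m(1)$, and the second inequality in (6) holds. By (5) and (6),
$$\Pr\big[\{U'\in C_m\cap D_m(0)\}\setminus\mathcal E_m\big]=o(\sigma(C_m)),\qquad \Pr[\mathcal E_m]\le\sigma(C_m\cap D_m(2))+o(\sigma(C_m)).$$
Given $U$, each $\mathcal E_m$ is either empty or a half-space for $G$, of probability at most $1-\Phi(h_-d^{1/8}/4)\to0$. Lemma 5 and Jensen's inequality give
$$\Pr\Big[\bigcup\mathcal E_m\Big]\le1-\mathbb E\,e^{-\sum\Pr[\mathcal E_m\mid U]}+o(1)\le1-e^{-\sum\Pr[\mathcal E_m]}+o(1).$$
The last two displays prove the theorem. ∎

## 4. Estimates for one codeword

In Sections 4–6, the quantities $P_i,\kappa,\lambda,z,\Psi$ are evaluated at $\rho_n$ in finite-$n$ formulas and at $\rho$ in limits. The quantities $\psi_i,f_i,K_0,K$ are always evaluated at $\rho$. We absorb the $o(1)$ in the hypothesis of Theorem 1 into $k_i$.

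### 4.1 Decoding as covering

Let $\varphi$ be the $N(0,I_n)$ density. Write $|\cdot|$ for Lebesgue measure on $\mathbb R^n\times(0,\infty)$, and let
$$\Gamma_x=\{(y,\ell):\ell<\varphi(y-x)\}.$$
For a code with sum codewords $x(m)=x_1(m_1,m_2)+x_2(m_2)$, maximum-likelihood decoding succeeds with probability
$$P_c=\frac1{N_2}\int\max_m\varphi(y-x(m))\,dy=\frac1{N_2}\Big|\bigcup_m\Gamma_{x(m)}\Big|.\tag{7}$$
Each $\Gamma_x$ has volume one. A uniform point of it is $(x+Z,\varphi(Z)e^{-E})$, where $E$ is an independent exponential variable of mean one. We write $\Pr_x$ and $\mathbb E_x$ for this law.

A *cloud* is the set of codewords sharing $m_2$. Its direction is a unit vector $v$ with $x_2=\|x_2\|v$. Put $c_1=\sqrt{nP_0}\,v$ and $c_2=0$. Following [1], let $Q_i$ be the $N(c_i,(1+P_i)I_n)$ density. Define the following functions of $(y,\ell)$:
$$A_i=\log\frac{\sqrt n\,\ell}{N_iQ_i(y)},\qquad \hat T_i=\frac{\|y-c_i\|^2-n(1+P_i)}{(1+P_i)\sqrt{2n}},\qquad \zeta=\langle y-c_1,v\rangle,$$
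$$\hat B_1=(\hat T_1,\ \zeta/\sqrt{1+P_1}),\qquad \hat B_2=\hat T_2.$$
The functions with index 2 do not depend on $v$.

Call a level set $\{\hat B_i=b,\ A_i=a\}$ an *$i$-fibre*. On each fibre $\ell$ is constant. A 2-fibre is a sphere about the origin. A 1-fibre is a sphere in a hyperplane orthogonal to $v$, centered on the axis $\mathbb Rv$, and $A_2$ is constant on it.

Let $\sigma^i_{b,a}$ be uniform measure on the fibre, and let $g_{i,n}$ be the density of $\hat B_i$ under $Q_i$. Substituting $\ell=N_in^{-1/2}e^aQ_i(y)$ gives, for measurable $\mathcal U$,
$$|\mathcal U|=\frac{N_i}{\sqrt n}\iint e^a\,g_{i,n}(b)\,\sigma^i_{b,a}(\mathcal U)\,db\,da.\tag{8}$$
In particular, if $f$ is the density of $(\hat B_i,A_i)$ under $\Pr_x$ restricted to an event $\mathcal D$, then almost everywhere
$$N_i\,\sigma^i_{b,a}(\Gamma_x\cap\mathcal D)=e^{-a}\sqrt n\,f(b,a)/g_{i,n}(b).\tag{9}$$

### 4.2 The power constraints

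Write $x=\sqrt n(\alpha v+\alpha'v')$, with $\alpha'\ge0$ and $v'$ a unit vector orthogonal to $v$. Put
$$p_i=\frac{\|x-c_i\|^2}{n},\qquad \mu_i=\frac{\sqrt n\,(p_i-P_i)}{2(1+P_i)}.$$
Every codeword obeying the power constraints satisfies
$$\mu_2\le-c\sqrt n\qquad\text{or}\qquad\lambda\mu_1+\mu_2\le0.\tag{10}$$

Indeed, $(\alpha-s)^2+\alpha'^2\le S_1$ for some $s\in[0,\sqrt{S_2}]$. If $\alpha<\sqrt{S_2}$, then $p_2\le S_1+2\alpha s-s^2\le S_1+S_2$, which gives the first alternative. Otherwise, using $\sqrt{P_0}=(1+\kappa)\sqrt{S_2}$,
$$p_1+\kappa p_2=(1+\kappa)\big[(\alpha-\sqrt{S_2})^2+\alpha'^2+\kappa S_2\big]\le(1+\kappa)(S_1+\kappa S_2)=P_1+\kappa P_2,$$
which gives the second.

Since $p_2-p_1=2\alpha\sqrt{P_0}-P_0$, we also have, for bounded $\mu$,
$$(\alpha,\alpha')=(\sqrt{P_0},\sqrt{P_1})+O(|\mu|/\sqrt n).\tag{11}$$

### 4.3 Limit laws

Let $\hat\xi=\big((\|Z\|^2-n)/\sqrt{2n},\ \langle Z,v'\rangle,\ \langle Z,v\rangle\big)$ and
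$$\hat J_1=\frac{\alpha'\hat\xi_1+(\alpha-\sqrt{P_0})\hat\xi_2-P_1\hat\xi_0/\sqrt2}{1+P_1},\qquad \hat J_2=\frac{\alpha'\hat\xi_1+\alpha\hat\xi_2-P_2\hat\xi_0/\sqrt2}{1+P_2}.$$
Expanding squares shows that, under $\Pr_x$,
$$A_i=\sqrt n(z_i+\mu_i+\hat J_i)-E-k_i,\quad \hat T_i=\sqrt2(\mu_i+\hat J_i)+\hat\xi_0,\quad \zeta=\sqrt n(\alpha-\sqrt{P_0})+\hat\xi_2.\tag{12}$$

Writing $\chi_{n-2}$ for the chi-square density, $\hat\xi$ has density
$$\hat\phi_n(\xi)=\phi(\xi_1)\phi(\xi_2)\sqrt{2n}\;\chi_{n-2}\big(n+\sqrt{2n}\,\xi_0-\xi_1^2-\xi_2^2\big)\le C\phi(\xi_1)\phi(\xi_2).\tag{13}$$
Stirling's formula and Taylor expansion give, uniformly for $|\xi|\le\log n$,
$$\hat\phi_n=\phi^{\otimes3}\big(1+H/\sqrt n+O(n^{-1}\log^6n)\big).$$
The complement of this region has mass $o(1/n)$ under both $\hat\phi_n$ and $(1+|H|)\phi^{\otimes3}$. Hence
$$\big\|\hat\phi_n-\phi^{\otimes3}(1+H/\sqrt n)\big\|_{L^1}=o(n^{-1/2}).\tag{14}$$
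Each $g_{i,n}$ is a marginal of $\hat\phi_n$, so $g_{i,n}\to g_i$ in $L^1$.

Let $\mathcal R_i=\{|\hat B_i|\le n^{1/4},\ |A_i|\le n^{3/4}\}$, a union of $i$-fibres. By (12), $\Pr_x[\mathcal R_i^c]=o(1/n)$ when $|\mu|\le1$.

**Lemma 6.** Fix $W>0$ and put $\Theta_x=\Pr_x[A_1>W,\ A_2>W]$. For codewords obeying the power constraints:

**(a)** The density of $A_i$ under $\Pr_x$ is at most $C/\sqrt n$.

**(b)** Uniformly in the codeword,
$$\Theta_x\le1-\varepsilon+n^{-1/2}\Big(K_0-\sum_i\psi_i(1+k_i+W)+o(1)\Big),$$
with equality when $\mu=0$. For each $\delta>0$, $\limsup_n\sup_{|\mu|\ge\delta}\Theta_x<1-\varepsilon$.

**(c)** Let $w_n=o(\sqrt n)$ and $\delta_n\to0$. Let $f_{i,x}$ be the density of $(\hat B_i,A_i)$ under $\Pr_x$ restricted to $\{A_{3-i}>w_n\}$. Uniformly over $|\mu|\le\delta_n$,
$$\int_{-W}^W\!\int\big|\sqrt n\,f_{i,x}(b,a)-f_i(b)\big|\,db\,da\to0.$$
The same holds if the restricting event is intersected with $\mathcal R_1$.

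*Proof.* (a) Given $(\hat\xi_1,\hat\xi_2,E)$, the variable $A_i$ is a constant minus $P_i/(2(1+P_i))$ times a $\chi^2_{n-2}$ variable.

(b) We have $|\mu|=O(\sqrt n)$, so (10) gives $\min_i\mu_i\le-c|\mu|$. The second moments of $\hat J$ are bounded. By Chebyshev's inequality there is an $L$ such that $\Theta_x\le(1-\varepsilon)/2$ whenever $|\mu|>L$.

For $|\mu|\le L$, condition on $E$ and apply (14) to the event described by (12). Taylor-expand the Gaussian probability in its thresholds and covariance, using (11), $\mathbb E[E]=1$ and $\mathbb E[E^2]<\infty$. This gives
$$\Theta_x=\Psi(z+\mu)+n^{-1/2}\Big(K_0-\sum_i\psi_i(1+k_i+W)+r_n(x)\Big),$$
where $r_n$ is bounded and tends to zero as $n\to\infty$ and $\mu\to0$.

For large $n$ the second alternative in (10) holds. By the definition and uniqueness of $z$, we then have $\Psi(z+\mu)\le1-\varepsilon$, strictly unless $\mu=0$. By compactness and continuity in $\rho$, the gap is uniform on $\delta\le|\mu|\le L$. Both claims follow.

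(c) Take any sequence of codewords with $\mu\to0$. By (11) and (12), the affine maps
$$(\hat\xi,E)\mapsto(A_i/\sqrt n,\ \hat T_i,\ \zeta,\ E)$$
converge to the invertible map $(\xi,E)\mapsto(z_i+J_i,T_i,\xi_2,E)$. Hence $\sqrt n$ times the density of $(A_i,\hat T_i,\zeta,E)$ at $(a,t,u,s)$ converges pointwise to $p_{J_i,T_i,\xi_2}(-z_i,t,u)\,e^{-s}$.

When $|A_i|\le W$, (12) gives $|\hat T_i|+|\zeta|\le C(1+|\hat\xi_1|+|\hat\xi_2|+E)$. By (13), the scaled density is therefore dominated by $Ce^{-c(|t|+|u|+s)}$.

In these coordinates $A_{3-i}/\sqrt n$ converges to the corresponding value of $z_{3-i}+J_{3-i}$. That value is nonzero for almost every $(t,u)$, because $J_1$ and $J_2$ are linearly independent. So the indicator of $\{A_{3-i}>w_n\}$ converges almost everywhere. The indicator of $\mathcal R_1$ converges to one. Apply dominated convergence, then integrate out $s$, and also $u$ if $i=2$. ∎

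### 4.4 Caps on fibres

Let $x^{(2)}=x$ and $y^{(2)}=y$, and let $x^{(1)},y^{(1)}$ be their projections onto $v^\perp$. Write $\ell=(2\pi)^{-n/2}e^{-r_2^2/2}$ and $r_1^2=r_2^2-\langle y-x,v\rangle^2$. Then $(y,\ell)\in\Gamma_x$ exactly when the cosine of the angle between $x^{(i)}$ and $y^{(i)}$ exceeds
$$h_i=\frac{\|x^{(i)}\|^2+\|y^{(i)}\|^2-r_i^2}{2\|x^{(i)}\|\,\|y^{(i)}\|}.\tag{15}$$
This height is constant on each $i$-fibre, so $\Gamma_x$ meets the fibre in a cap.

On $\mathcal R_i$, with $|\mu|\le1$, the three squares in the numerator are $nP_i+o(n)$, $n(1+P_i)+o(n)$ and $n+o(n)$. Hence, uniformly there,
$$h_i=\sqrt{P_i/(1+P_i)}+o(1).\tag{16}$$

### 4.5 The boundary integrals

Define
$$\Lambda(f,g;a)=e^ag\big(1-\exp(-e^{-a}f/g)\big),$$
with $\Lambda=0$ when $g=0$. It is increasing and 1-Lipschitz in $f$, and $e^a$-Lipschitz in $g$. So $L^1$ convergence of $f$ and $g$ on $|a|\le W$ implies convergence of the integrals of $\Lambda$. Put
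$$F_i(W)=\int_{-W}^W\!\int\Lambda(f_i(b),g_i(b);a)\,db\,da.$$

For numbers $f,g>0$, the substitution $t=e^{-a}f/g$ gives
$$\int_{\mathbb R}\big(\Lambda-f\mathbf 1_{a>0}\big)\,da=f\int_0^\infty\Big(\frac{1-e^{-t}}t-\mathbf 1_{t<f/g}\Big)\frac{dt}t=f\Big(1-\gamma-\log\frac fg\Big).\tag{17}$$
The integral of the absolute value is at most $f(C+|\log(f/g)|)$. For $(f,g)=(f_i(b),g_i(b))$ this bound is integrable in $b$, since $f_i$ is at most a constant times a Gaussian density. By Fubini's theorem and (1), as $W\to\infty$,
$$\Delta(W):=K_0-\sum_i\psi_i(1+k_i+W)+F_1(W)+F_2(W)\ \longrightarrow\ K-\psi_1k_1-\psi_2k_2.\tag{18}$$

## 5. Achievability in Theorem 1

We use the ensemble of [1], with maximum-likelihood decoding. For each cloud, draw $v$ uniformly. For each of its $M_1$ codewords, draw a unit vector $v'\perp v$ uniformly and independently. Set
$$x_2=\sqrt{nS_2}\,v,\qquad x_1=\rho_n\sqrt{nS_1}\,v+\sqrt{nP_1}\,v'.$$
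The power constraints hold, and each sum codeword $X$ has $\mu=0$.

For a point $\omega=(y,\ell)$ put
$$t_1=N_1\Pr[\omega\in\Gamma_X\mid v],\qquad t_2=N_2\Pr[\omega\in\Gamma_X],\qquad t_*=M_2\,\mathbb E_v[1-e^{-t_1}]\le t_2.$$
Applying $(1-p)^M\le e^{-Mp}$ within clouds and then across clouds, (7) gives
$$\mathbb EP_c\ge\frac1{N_2}\int(1-e^{-t_*})\,d\omega.\tag{19}$$

**A bound on $t_i$.** On $\mathcal R_i$, write $\|y^{(i)}\|^2=nu^2$. By (15),
$$\begin{aligned}\frac2n\log\frac{Q_i(y)}\ell&\ge-\log(1+P_i)+\frac{P_iu^2}{1+P_i}-2u\sqrt{P_i}\,h_i+P_i\\&\ge-\log(1+P_i)+(1+P_i)(1-h_i^2)-1\\&\ge\log(1-h_i^2).\end{aligned}$$
The first line is an equality for $i=2$, and drops a nonnegative multiple of $\zeta^2$ for $i=1$. The second minimizes over $u$, and the third uses $\log s\le s-1$.

Since $t_i/N_i$ is the measure of a cap of height $h_i$, (4) and (16) give
$$t_i\le Ce^{-A_i}\quad\text{on }\mathcal R_i.\tag{20}$$
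By Lemma 6(a), with $C$ independent of $W$,
$$\epsilon_i:=\mathbb E_x[\min(1,t_i);\ A_i>W]\le Ce^{-W}/\sqrt n+o(1/n).$$

**The region $A_2>W$.** By symmetry, integrating a rotation-invariant function of $(\omega,v)$ against $t_1\,d\omega/N_1$ gives its expectation under $\Pr_x$. The same holds for $t_2\,d\omega/N_2$ and rotation-invariant functions of $\omega$. Use $1-e^{-t}\ge t-t\min(1,t)$, first for $t_*$ and then for $t_1$. For any fixed $v$,
$$\begin{aligned}\frac1{N_2}\int_{A_2>W}(1-e^{-t_*})&\ge\frac1{N_1}\int_{A_2>W}(1-e^{-t_1})-\epsilon_2\\&\ge\Theta_x-\epsilon_1-\epsilon_2+\frac1{N_1}\int_{|A_1|\le W,\ A_2>W}(1-e^{-t_1}).\end{aligned}$$
On a 1-fibre, $A_2$ is constant and $t_1=N_1\sigma^1_{b,a}(\Gamma_x)$. By (8), (9) and Lemma 6(c) with $w_n=W$, the last term equals
$$n^{-1/2}\int_{-W}^W\!\int\Lambda(\sqrt nf_{1,x},g_{1,n};a)\,db\,da=n^{-1/2}(F_1(W)+o(1)).$$

**The region $|A_2|\le W$.** On $\mathcal D=\mathcal R_1\cap\{A_1>\log n\}$, (20) gives $t_1\le C/n$. The pair $(X,v)$ is a uniform rotation of a fixed pair. Therefore, on a 2-fibre,
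$$t_*\ge(1-C/n)\,M_2\,\mathbb E_v[t_1\mathbf 1_{\mathcal D}]=(1-C/n)\,N_2\,\sigma^2_{b,a}(\Gamma_x\cap\mathcal D).$$
By (8), (9) and Lemma 6(c) with $w_n=\log n$, this region contributes at least $n^{-1/2}(F_2(W)-o(1))$ to (19).

Adding the two regions and using Lemma 6(b) at $\mu=0$,
$$\mathbb EP_c\ge1-\varepsilon+n^{-1/2}\big(\Delta(W)-Ce^{-W}-o(1)\big).$$
Let $n\to\infty$ and then $W\to\infty$. By (18), this proves the upper bound on $\varepsilon^*$. ∎

## 6. Converse in Theorem 1

By Section 5, it suffices to consider sequences of codes with $\liminf P_c\ge1-\varepsilon$. Fix $W>0$ and define
$$\mathcal U_i=\bigcup_m\Big(\Gamma_{x(m)}\cap\{|A_i|\le W,\ A_{3-i}>-W\}\Big),$$
where $A_1$ is computed from the cloud containing $m$.

By (8), $|\{A_i\le-W\}|=N_ie^{-W}/\sqrt n$. There is one such set for $i=2$, and one per cloud for $i=1$. Every other point of $\Gamma_{x(m)}$ lies in $\mathcal U_1$, in $\mathcal U_2$, or in $\{A_1>W,\ A_2>W\}$. Thus (7) gives
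$$P_c\le\frac1{N_2}\sum_m\Theta_{x(m)}+\frac{|\mathcal U_1|+|\mathcal U_2|}{N_2}+\frac{2e^{-W}}{\sqrt n}.\tag{21}$$

**Step 1: most codewords have small $\mu$.** Lemma 6(a) gives $|\mathcal U_i|/N_2=O(n^{-1/2})$. So the average of $\Theta_{x(m)}$ is at least $1-\varepsilon-o(1)$. By Lemma 6(b), there is a sequence $\delta_n\to0$ such that all but $o(N_2)$ codewords have $|\mu|\le\delta_n$. Call these codewords *good*.

By Lemma 6(a), omitting the other codewords changes $|\mathcal U_i|$ by $o(N_2/\sqrt n)$. By (8), so does intersecting each remaining set with its $\mathcal R_i$.

**Step 2: apply the covering inequality on each fibre.** For $i=2$, take the family of all good codewords. For $i=1$, take the good codewords of one cloud. In either case the family has at most $N_i$ members, and they share the same $i$-fibres.

On an $i$-fibre in $\mathcal R_i$, the sets $\Gamma_{x(m)}$ are caps. By (16), their heights lie in a fixed compact subset of $(0,1)$. The condition $A_{3-i}>-W$ has the form $D_m(0)$ of Theorem 4:

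- For $i=1$, it holds on the whole fibre or nowhere on it. Take $a_m=2$ or $a_m=-2$.
- For $i=2$, $A_1$ equals a constant minus $\langle y,c_1\rangle/(1+P_1)$ on the fibre. Since $\|y\|\,\|c_1\|=O(n)$, passing to $D_m(2)$ lowers the threshold for $A_1$ by $O(n^{1/3})$.

In both cases $D_m(2)\subset\{A_{3-i}>-n^{2/5}\}$ for large $n$.

Take $w_n=-n^{2/5}$ in Lemma 6(c), and put $\bar f=(\sqrt n/N_i)\sum_mf_{i,x(m)}$, summed over the family. Then $(\bar f-f_i)_+\to0$ in $L^1$ on $|a|\le W$, uniformly over the families. By (9),
$$\sum_m\sigma(C_m\cap D_m(2))\le e^{-a}\bar f/g_{i,n}.$$

Apply Theorem 4 on each fibre and integrate using (8). The family covers volume at most
$$\frac{N_i}{\sqrt n}\Big(\int_{-W}^W\!\int\Lambda(\bar f,g_{i,n};a)\,db\,da+\eta_d\,(e^W+2CW)\Big)\le\frac{N_i}{\sqrt n}\big(F_i(W)+o(1)\big).$$
Here $d\in\{n-1,n\}$, and the integral of $\sum_m\sigma(C_m)$ was bounded by Lemma 6(a). Summing over the $M_2$ clouds when $i=1$, we obtain in both cases
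$$|\mathcal U_i|/N_2\le n^{-1/2}(F_i(W)+o(1)).$$

**Step 3: conclude.** Substituting this and Lemma 6(b) into (21),
$$P_c\le1-\varepsilon+n^{-1/2}\big(\Delta(W)+2e^{-W}+o(1)\big).$$
Let $n\to\infty$ and then $W\to\infty$, and use (18). This completes the proof of Theorem 1. ∎

## 7. The remaining proofs

### Proof of Corollary 2

Since $z(\cdot)$ is continuous and $I_1'<0$, we can choose $\rho_n$ such that
$$\log M_1=nI_1(\rho_n)-\sqrt n\,z_1(\rho_n)+\tfrac12\log n,\qquad\sqrt n(\rho_n-\rho)\to\beta.$$
The function $\varepsilon^*$ is nondecreasing in $M_2$, as one sees by deleting a worst cloud. Theorem 1 with $k_1=0$ therefore gives
$$\log(M_1M_2^*)=nI_2(\rho_n)-\sqrt n\,z_2(\rho_n)+\tfrac12\log n+K/\psi_2+o(1).$$

Add $\lambda=\lambda(\rho)$ times the first identity to the second. Since $\lambda I_1'+I_2'=0$ at $\rho$, the terms $nI_i(\rho_n)$ contribute
$$n(\lambda I_1+I_2)+\tfrac12\beta^2(\lambda I_1''+I_2'')+o(1).$$

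Write $z^n=z(\rho_n)$ and $s=\beta\dot\Psi/\psi_2$. By smoothness of $\Psi$, a point $z-(0,s+o(1))/\sqrt n$ is feasible in the minimization defining $z^n$. Likewise, a point $z^n+(0,s+o(1))/\sqrt n$ is feasible in the one defining $z$. Also $(\lambda(\rho_n)-\lambda)(z_1^n-z_1)=o(n^{-1/2})$. The two optimality inequalities therefore give
$$\lambda z_1^n+z_2^n=\lambda z_1+z_2-(s+o(1))/\sqrt n.$$
Substituting this proves the corollary. ∎

### Proof of Theorem 3

**One user.** Use Sections 4–6 with $P_2=P$ and $N_2=M$, deleting the clouds, the 1-fibres and every condition on $A_1$ or $\mathcal R_1$. Take $v'$ along $x$, take any unit $v\perp v'$, and put $\zeta=\hat\xi_2$. The constraint (10) becomes $\mu_2\le0$. The random code is uniform on the power sphere, and $t_*=t_2$. The limiting quantities are
$$J=\frac{\sqrt P\,\xi_1-P\xi_0/\sqrt2}{1+P},\qquad \Psi(z)=\Phi(z/\sqrt{\mathsf V}),\qquad z=q\sqrt{\mathsf V},\qquad\psi=\phi(q)/\sqrt{\mathsf V}.$$
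Lemma 6(b) now follows from strict monotonicity of $\Psi$, and the other steps are unchanged.

So for $\log M=n\mathsf C-\sqrt n\,z+\frac12\log n+k+o(1)$, the least error probability is $\varepsilon+(\psi k-K)/\sqrt n+o(n^{-1/2})$, with $K=K_0-\gamma\psi-\int f\log(f/\phi)$. The constant term in $\log M^*$ is therefore
$$\frac K\psi=\frac{K_0}\psi-\gamma-\log\psi-D(f/\psi\,\|\,\phi),\tag{22}$$
where $D$ is relative entropy. We evaluate the terms.

First, $-\log\psi=\frac12q^2+\frac12\log(2\pi\mathsf V)$.

Second, $H=\frac{\sqrt2}3(\xi_0^3-3\xi_0)+\frac1{\sqrt2}\xi_0(\xi_1^2+\xi_2^2-2)$. Gaussian integration by parts gives
$$K_0=-\frac{P^2(P+3)}{6(1+P)^3}\Psi'''(z)=-\psi\,\frac{P(P+3)}{3(P+1)(P+2)}(q^2-1).$$

Third, $f/\psi$ is the density of $\sqrt2J+\xi_0$ given $J=-z$. It is Gaussian, with variance $2/(P+2)$ and squared mean $q^2P/((P+1)^2(P+2))$. Hence
$$D(f/\psi\,\|\,\phi)=\frac12\Big[\log\frac{P+2}2-\frac P{P+2}+\frac{q^2P}{(P+1)^2(P+2)}\Big].$$
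Substituting into (22) gives $c(P,\varepsilon)$.

**The vertical boundary.** Let $\varepsilon_1^*$ be the least single-user error probability with $M_1$ messages and power $S_1$. Revealing $m_2$ to the receiver shows that $\varepsilon^*\ge\varepsilon_1^*$.

In the other direction, let user 1 use an optimal single-user code, and draw user 2's codewords independently and uniformly on their power sphere. By the hypothesis on $M_2$, we can choose
$$0<h<\sqrt{S_2/(1+S_1+S_2)}$$
such that $M_2(1-h^2)^{n/2}$ decays exponentially. Decode $m_2$ as the unique codeword whose cosine with $Y$ exceeds $h$, subtract that codeword, and decode $m_1$.

By Chebyshev's inequality, the correct codeword fails this test with probability $O(1/n)$. By (4), some wrong codeword passes with exponentially small probability. Thus $\varepsilon^*\le\varepsilon_1^*+O(1/n)$. By the error expansion above, this difference does not change the constant term. ∎

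**Remark.** The volume bound $\min(1,t)$, used in place of $1-e^{-t}$, replaces $1-\gamma$ by $1$ in (17). For equal-energy single-user codes, this volume bound is Shannon's cone-packing bound. The $\gamma$ nats between cone packing and random coding are therefore lost by every code.

## References

1. J. Scarlett and V. Y. F. Tan, "Second-order asymptotics for the Gaussian MAC with degraded message sets," arXiv:1310.1197; *IEEE Trans. Inf. Theory*, 2015.
2. R. C. Yavas, V. Kostina and M. Effros, "Gaussian multiple and random access in the finite blocklength regime," arXiv:2001.03867.
3. V. Y. F. Tan, "Second-order asymptotics for the Gaussian multiple-access channel at corner points," arXiv:2608.18231; "Second-order asymptotics for the Gaussian MAC on the relative interior of the sum-rate face," arXiv:2609.18013; "Second-order asymptotics for the scalar Gaussian broadcast channel," arXiv:2611.01583.
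4. Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory* 56, 2010.
5. V. Y. F. Tan and M. Tomamichel, "The third-order term in the normal approximation for the AWGN channel," *IEEE Trans. Inf. Theory* 61, 2015.
6. C. E. Shannon, "Probability of error for optimal codes in a Gaussian channel," *Bell Syst. Tech. J.* 38, 1959.
7. P. Moulin, "The log-volume of optimal codes for memoryless channels, asymptotically within a few nats," arXiv:1311.0181.
8. N. Zlatanov, "Random spherical codes at high SNR: error transitions, fixed-error data rates, and converse gaps," arXiv:2607.14768.
9. K. Bao, W. Xu and X. You, "Non-asymptotic sphere-packing bounds for finite-blocklength scalar Gaussian multiple-access and broadcast channels," arXiv:2611.04647.
10. S. Hoehner and G. Kur, "On the optimality of random partial sphere coverings in high dimensions," arXiv:2501.10607.
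11. Z. Šidák, "Rectangular confidence regions for the means of multivariate normal distributions," *J. Amer. Statist. Assoc.* 62, 1967.
12. S. J. Szarek and E. Werner, "A nonsymmetric correlation inequality for Gaussian measure," *J. Multivariate Anal.* 68, 1999.
13. A. Mulgund, "Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture," arXiv:2607.14087.
14. T. M. Liggett, "Random invariant measures for Markov chains, and independent particle systems," *Z. Wahrsch. Verw. Gebiete* 45, 1978.
15. M. Biskup and O. Louidor, "Extreme local extrema of two-dimensional discrete Gaussian free field," *Comm. Math. Phys.* 345, 2016.
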